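\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\def\vq{\vec{q}}
\def\vS{\vec{S}}
\def\cM{{\cal M}}
\def\tD{\tilde D}
\def\chil{\chi_{\rm loc}}

\begin{document}

\title{Flat-Band Sum Rules and the Exponents of Dynamical Mean-Field Spin Liquids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically the decay $1/\tau^{\eta}$ of local spin correlations in the dynamical mean-field theory of flat-band antiferromagnets. The exponent is fixed by a sum rule that counts constraints. For the kagome plaquette equations of Georges, Siddharthan and Florens, $\alpha=1-\eta$ obeys $\sin(\pi\alpha/2)=(2+2\alpha)/(2+5\alpha)$, so that $\alpha=0.472$. We then show, in the single-site theory, that a critical liquid exists for SU(2) spins with no Hartree approximation and no projection. At large spin $S$, $\eta=\sqrt3/(2\pi S)$ for the pyrochlore lattice. The kagome lattice is classically marginal, and quantum fluctuations make it a liquid with $\eta=2/(\pi S)^2$.
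\end{abstract}

\maketitle

Antiferromagnets built from corner-sharing triangles or tetrahedra stay paramagnetic far below their Curie--Weiss temperature, with spins that remain correlated for long times. Neutron scattering on kagome compounds \cite{neutrons} finds a local response $\chil''=\omega^{-\alpha}F(\omega/T)$ with $0<\alpha<1$. This means that the autocorrelation decays as $1/\tau^\eta$, with $\eta=1-\alpha$. In the classical pyrochlore antiferromagnet too, the relaxation rate depends on $T$ and not on the exchange $J$ \cite{mc}.

Georges, Siddharthan and Florens (GSF) \cite{gsf} obtained such scaling from a plaquette version of extended dynamical mean-field theory (DMFT) \cite{edmft}. They projected each kagome triangle on its spin-1/2 states, made a fermionic Hartree approximation, and found $\alpha\simeq0.5$ numerically. This leaves open what fixes the exponent, and whether the power law survives for true SU(2) spins. There are good reasons to doubt that it does. The Sachdev--Ye liquid \cite{sy}, which obeys similar equations, gives way to a spin glass for SU(2) spins \cite{glass}. Moreover, a single spin in a bath with spectrum $\omega^{1-\eta}$ is now known to have a critical state only if $\eta\le1/\pi S$ at large $S$ \cite{cuomo,nahum}, or $\eta\le0.346$ at $S=1/2$ \cite{wv}. In these impurity studies $\eta$ is an input. To our knowledge, the value that the lattice selects has not been derived, either for the GSF equations or for SU(2) spins.

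Here we derive it in both settings. A flat band forces the product of the bath kernel and the local susceptibility to tend to the number of constraints. At a scale-invariant solution this product is a function of $\eta$, so the sum rule determines the exponent. We first solve the GSF equations asymptotically. We then treat SU(2) spins in single-site DMFT, on any lattice whose lowest exchange bands are flat and hold a fraction $w\ge1/3$ of the modes. The result at large $S$ is
\begin{equation}
\label{main}
\eta=\frac{\sqrt{3(1-w)(3w-1)}}{\pi S}+O(S^{-2})\quad (w>\tfrac13),
\qquad
\eta=\frac{2}{\pi^2S^2}+O(S^{-4})\quad (w=\tfrac13).
\end{equation}
The pyrochlore lattice has $w=1/2$ and the kagome lattice has $w=1/3$. A second expansion, in $1-w$, covers every $S$. Like GSF, we consider solutions that respect translations and spin rotations.

We begin with the plaquette theory. The susceptibility matrix of an up-pointing triangle has eigenvalues $\chi_s/3$, on the uniform vector $u_0=(1,1,1)/\sqrt3$, and $\chi_m/3$ (twice). Thus $\chil=(\chi_s+2\chi_m)/9$. The corresponding bath kernels are $D_{s,m}$, and the self-energies are $\cM_{s,m}=3/\chi_{s,m}-3D_{s,m}$. Put $a=\cM_s-J$ and $b=\cM_m-J$. The down-pointing triangles contribute the exchange matrix $J(3u_{\vq}u_{\vq}^\dagger-1)$, where $u_{\vq}$ is the normalized vector of their three Bloch phases. At each Matsubara frequency $\nu$,
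\begin{equation}
\label{latt}
\chi(\vq)^{-1}=a\,u_0u_0^\dagger+b\,(1-u_0u_0^\dagger)+3J\,u_{\vq}u_{\vq}^\dagger .
\end{equation}
The determinant is $bQ$, with $Q=ab+3J[xb+(1-x)a]$ and $x=|u_0^\dagger u_{\vq}|^2$. Let $\langle\cdots\rangle$ be the zone average and $\Psi=\langle\ln bQ\rangle$. Self-consistency requires
\begin{equation}
\label{scc}
\frac{\chi_s}{3}=\partial_a\Psi=\Big\langle\frac{b+3J(1-x)}{Q}\Big\rangle,
\qquad
\frac{2\chi_m}{3}=\partial_b\Psi=\frac1b+\Big\langle\frac{a+3Jx}{Q}\Big\rangle .
\end{equation}
These are the two scalar equations of GSF, whose variable $\epsilon$ is $(9x-3)/2$. The term $1/b$ is the flat band.

The function $x$ vanishes only at the two zone corners, where $x\simeq\delta q^2/12$ for unit superlattice spacing. The zone has area $8\pi^2/\sqrt3$, so the distribution of $x$ has density $\rho_0=3\sqrt3/\pi$ at $x=0$. Hence $\partial_a\Psi$ diverges as $a\to0$, just as $\partial_b\Psi$ does as $b\to0$. Since $\Psi$ is strictly concave and grows logarithmically, (\ref{scc}) has exactly one solution with $a,b>0$ for any finite positive $\chi_{s,m}$. The matrix (\ref{latt}) is then positive definite. This explains why GSF met no ordering instability at $T>0$.

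Define $\tD_{s,m}=D_{s,m}+J/3$ and the dimensionless products $c_{s,m}(\nu)=\tD_{s,m}(\nu)\chi_{s,m}(\nu)$. Then $c_s=1-a\chi_s/3$ and $c_m=1-b\chi_m/3$, so (\ref{scc}) gives
\begin{equation}
\label{sumrule}
c_s=\Big\langle\frac{3Jxb}{Q}\Big\rangle,\qquad
2c_m=\Big\langle\frac{3J(1-x)a}{Q}\Big\rangle,\qquad
c_s+2c_m=1-\Big\langle\frac{ab}{Q}\Big\rangle .
\end{equation}
In particular $a\le3/\chi_s$ and $3/(2\chi_m)\le b\le3/\chi_m$. The last average in (\ref{sumrule}) is at most $\max(a,b)/3J$. Therefore $c_s+2c_m\to1$ whenever both susceptibilities diverge, however the local problem is solved. This sum rule says that there is one constraint, a down triangle, per plaquette and spin component. In the same limit, with $p=a/b$ and $r=\chi_s/\chi_m$,
\begin{equation}
\label{R}
2c_m=pR(p),\qquad r=\frac{R(p)}{1-pR(p)/2},\qquad
R(p)=\Big\langle\frac{1-x}{x+p(1-x)}\Big\rangle\mathrel{\mathop{=}_{p\to0}}\rho_0\ln\frac1p+O(1).
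\end{equation}

We now add the Hartree equations, at $T=0$. They involve the Green's functions $G_s$ and $G_t$ of spin and chirality fermions. We choose signs so that both decrease from $1/2$ for $\tau>0$, and write $K_{s,m}(\tau)=-D_{s,m}(\tau)$. The equations are
\begin{gather}
\chi_s=\tfrac12G_s^2,\qquad\chi_m=2G_s^2G_t^2,\nonumber\\
\Sigma_sG_s=\gamma\,(K_s\chi_s+2K_m\chi_m),\qquad \Sigma_tG_t=2\gamma\,K_m\chi_m ,
\label{hartree}
\end{gather}
together with $\hat G\,(\omega+\hat\Sigma)=1$, where $\hat G(\omega)=2\int_0^\infty G\sin\omega\tau\,d\tau$. The equations printed in \cite{gsf} have $\gamma=3/4$. Wick's theorem applied to their action gives self-energies twice as large, because the exchange diagram carries $\sum_i(\sigma^i/2)^2=3/4$ where they have $3/8$. This corresponds to $\gamma=3/2$, so we keep $\gamma$ general.

We look for all solutions of the kind that GSF observed. That is, we take $\chil\sim\tau^{-\eta}$ for some $0<\eta<1$, allow slowly varying factors, and assume as usual that asymptotic forms may be differentiated and Fourier transformed. Since $\chi_m\le\chi_s$, we have $\chi_s\sim\tau^{-\eta}$ and $G_s\sim\tau^{-\eta/2}$. The transform of $|\tau|^{-u}$ is $2\Gamma(1-u)\sin(\pi u/2)|\nu|^{u-1}$. For an odd function the sine becomes a cosine. Multiplying the transforms for $u$ and $2-u$ gives two rules:
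\begin{align}
\chi\sim\tau^{-\eta},\ \ \tD\chi\to c&\quad\Longrightarrow\quad
\tau^2K\chi\to c\,\varphi(\eta),\qquad\varphi(\eta)=\frac{1-\eta}{2\pi}\cot\frac{\pi\eta}{2},
\label{bose}\\
G\sim\tau^{-u},\ \ \hat\Sigma\hat G\to1&\quad\Longrightarrow\quad
\tau^2\Sigma G\to\frac{1-u}{2\pi}\tan\frac{\pi u}{2}.
\label{fermi}
\end{align}

The chirality function $G_t$ cannot decay as a power. If it did, $r(\nu)$ would grow as a power of $1/\nu$. But (\ref{scc}) gives
\[
r\le\tfrac23\,b\chi_s\le2\Big(1+\frac{b}{3J}\Big)\Big\langle\frac1{x+p(1-x)}\Big\rangle .
\]
Here $b$ is bounded and the average diverges only as $\ln(1/p)$. So $p$, and with it $2c_m\le pR(p)$, would vanish faster than any power of $\nu$. The kernel $K_m$ would have no power-law tail, and $\hat\Sigma_t$ would be $O(\omega)$. This implies $G_t(\infty)>0$, a contradiction.

Hence $G_t$ varies slowly, $\chi_m$ has the same exponent as $\chi_s$, and the sum rule applies. The combination in $\Sigma_s$ is exactly the one that it fixes. By (\ref{hartree}) and (\ref{bose}), $\tau^2\Sigma_sG_s\to\gamma\varphi(\eta)(c_s+2c_m)=\gamma\varphi(\eta)$. Comparison with (\ref{fermi}) at $u=\eta/2$ gives
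\[
(1-\eta/2)\tan(\pi\eta/4)=\gamma\,(1-\eta)\cot(\pi\eta/2).
\]
Using $\tan(\theta/2)\tan\theta=1/\cos\theta-1$, this becomes
\begin{equation}
\label{alpha}
\sin\frac{\pi\alpha}{2}=\frac{1+\alpha}{1+(1+2\gamma)\alpha}.
\end{equation}
On $0<\alpha<1$ the left side rises from 0 to 1 and the right side falls from 1, so the root is unique. For the equations as printed it is $\alpha=0.472$, close to the numerical estimate but different from the Sachdev--Ye-like rational value $1/2$ that this estimate suggests. For $\gamma=3/2$ it is $\alpha=0.372$. An equation of the same form fixes the scaling dimension in low-rank and Yukawa SYK models \cite{lowrank}, from which we borrow the matching of amplitudes. Here the number of down triangles plays the part of the rank.

The approach to this limit can also be found. The argument that excluded a power law for $G_t$ excludes one for $c_m$, since $G_t(\infty)>0$ means finite $r$ and so, by (\ref{R}), nonzero $c_m$. For slowly varying $G_t$ the Dyson equation reads $1/2G_t(\tau)\simeq1+2\int_0^\tau\tau'\Sigma_t\,d\tau'$. With $\ell=\ln J\tau$ this gives $d\ln G_t/d\ell=-4\tau^2\Sigma_tG_t$. Since $r\simeq1/4G_t^2$, Eqs.~(\ref{R})--(\ref{bose}) yield
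\begin{equation}
\label{flow}
\frac{d\ln r}{d\ell}=\lambda\,pR(p),\qquad\lambda=8\gamma\varphi(\eta).
\end{equation}
Thus $r$ grows without bound. At small $p$ the flow is $d(1/p)/d\ell=\lambda\rho_0\ln^2p$, so $1/p\simeq\lambda\rho_0\,\ell\ln^2\ell$ and $r\simeq\rho_0\ln\ell$. Near a zone corner, the first integrand of (\ref{scc}) is proportional to $1/(\delta q^2+12p)$. The equations therefore contain a length that diverges very slowly at the $\sqrt3\times\sqrt3$ wave vector: $\xi^2\simeq(\lambda\rho_0/12)\,\ell\ln^2\ell$, with $\ell=\ln(J/T)$.

At low $T>0$, replace each $\tau^{-u}$ by $(\pi T/\sin\pi T\tau)^u$. In the transforms this replaces $|\nu|^{u-1}$ by $(2\pi T)^{u-1}\Gamma(n+\frac u2)/\Gamma(n+1-\frac u2)$, where $n=|\nu|/2\pi T$ is an integer or a half-integer. The factors for $u$ and $2-u$ are reciprocal, so the low-energy equations hold at every Matsubara frequency. Continuation to real frequency gives
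\begin{equation}
\label{scaling}
\chil''(\omega)\propto T^{-\alpha}\sinh\frac{\omega}{2T}\,
\Big|\Gamma\Big(\frac{\eta}{2}+\frac{i\omega}{2\pi T}\Big)\Big|^2 ,
\end{equation}
which is the function that GSF fitted to their data.

The Hartree approximation has no small parameter, however. It even makes the nearest-neighbour correlation $(\chi_s-\chi_m)/9$ ferromagnetic. We now drop both it and the projection, and turn to single-site DMFT for a spin $S$. Let $\rho(\varepsilon)$ be the density of eigenvalues of the exchange matrix, measured from the lowest one, and let it contain a term $w\,\delta(\varepsilon)$. For corner-sharing units of $q$ spins, $w=1-2/q$. The local action and the self-consistency conditions are
\begin{equation}
\label{site}
{\cal A}={\cal A}_B+\frac12\int\frac{d\nu}{2\pi}\,\tD(\nu)|\vS(\nu)|^2,\qquad
\chi=\int\frac{\rho(\varepsilon)\,d\varepsilon}{\varepsilon+b},\qquad \tD=\frac1\chi-b .
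\end{equation}
Here ${\cal A}_B$ is the Berry phase and $\chi=\chil$ is the susceptibility computed from ${\cal A}$. A constant in $\tD$ has no effect on the spin, because $\vS^2$ is fixed. The sum rule is now
\begin{equation}
\label{sumsite}
c(\nu)\equiv\tD\chi=1-w-b\int_{\varepsilon>0}\frac{\rho(\varepsilon)\,d\varepsilon}{\varepsilon+b}
\ \longrightarrow\ 1-w\qquad(\chi\to\infty).
\end{equation}

We use the following known result \cite{cuomo,nahum}, which extends Kosterlitz's analysis of long-range chains \cite{kosterlitz}. For a bath $S\tD=\Lambda^\eta|\nu|^{1-\eta}/h$ with cutoff $\Lambda$, the coupling flows as
\begin{equation}
\label{rg}
\frac{dh}{d\ln(1/\Lambda)}=-\eta h+\frac{2}{\pi S}\,\frac{h^2}{1+h^2}+O(S^{-2}),
\end{equation}
and $\chi\sim\tau^{-\eta}$ at a nontrivial fixed point. These fixed points form the curve
\begin{equation}
\label{curve}
\eta=\frac{2}{\pi S}\,\frac{h}{1+h^2}.
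\end{equation}
Every point of the curve has $\tD\propto1/\chi$, as (\ref{sumsite}) demands. Matching exponents therefore selects nothing, and we need the amplitude $c$ along the curve. For the kagome lattice we need it to one loop, including the finite part.

Write $S^z=S(1-|z|^2)$ and $S^+=Sz\sqrt{2-|z|^2}$. In these coordinates the measure is flat and the Berry phase is quadratic. With $k=S\tD$ and $k(0)=0$,
\begin{equation}
{\cal A}=S\int d\tau\Big[\bar z\dot z+\bar z\,k\,z-\tfrac14\big(\bar z\,k\,(|z|^2z)+{\rm c.c.}\big)+\tfrac12|z|^2\,k\,|z|^2+\dots\Big].
\end{equation}
The propagator is $g_\nu/S$, with $g_\nu=1/(k_\nu-i\nu)$. The mean of $|z|^2$ and the one-loop correction to $1/g_\nu$ are
\begin{equation}
\mu=\frac1S\int\frac{d\omega}{2\pi}\,g_\omega,\qquad
\sigma_\nu=\frac1S\int\frac{d\omega}{2\pi}\,g_\omega\,(k_{\nu-\omega}-k_\omega-k_\nu).
\end{equation}
The first term of $\sigma_\nu$ comes from the last quartic vertex, and the other two from the first. The operator $S^+$ is renormalized by $1-\mu/2$, and $S^z$ contributes a bubble. Adding the three spin components,
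\begin{equation}
\label{oneloop}
3c(\nu)=2k_\nu\,{\rm Re}\big[(1-\mu)g_\nu-\sigma_\nu g_\nu^2\big]+\frac{k_\nu}{S}\int\frac{d\omega}{2\pi}\,g_\omega g_{\omega+\nu}.
\end{equation}

Inside the loops we may set $k_\nu=|\nu|/h$, since $\eta$ is itself of one-loop order. For $\nu>0$ we then have $g_\nu=v/\nu$ and $g_{-\nu}=\bar g_\nu$, with $v=h/(1-ih)$. Introduce an infrared cutoff $\omega_0$ and $L=\ln(\Lambda/\nu)$. The three integrals are
\[
\mu=\frac{{\rm Re}\,v}{\pi S}\ln\frac{\Lambda}{\omega_0},\qquad
\sigma_\nu=-\frac{v\,\nu\,(1+L)}{\pi Sh},\qquad
\int\frac{d\omega}{2\pi}\,g_\omega g_{\omega+\nu}=\frac{2({\rm Re}\,v)^2}{\pi\nu}\ln\frac{\nu}{\omega_0}.
\]
The cutoff $\omega_0$ cancels in (\ref{oneloop}), as expected for a rotation-invariant quantity \cite{elitzur}. We are left with
\begin{equation}
\label{amp}
3c=\frac{2}{1+h^2}+\frac{2h}{\pi S}\,\frac{1-3h^2-4h^2L}{(1+h^2)^3}.
\end{equation}
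The coefficient of $L$ is the $h$ derivative of the first term times the one-loop term of (\ref{rg}). This checks the calculation. At a fixed point the logarithm cancels against the factor $(\nu/\Lambda)^\eta$ that multiplies $h$ in the tree term, so $c$ is given by (\ref{amp}) with $L=0$.

For $w>1/3$ the first term suffices. The sum rule gives $1/(1+h^2)=3(1-w)/2$, and (\ref{curve}) gives the first formula of (\ref{main}). The number $3(1-w)/2$ is the ratio of constraints to degrees of freedom. The condition that it be less than one is the Maxwell counting criterion of Moessner and Chalker \cite{mc}, which here decides whether a quantum critical solution exists as $S\to\infty$. For the pyrochlore lattice, $h=1/\sqrt3$ and $\eta=\sqrt3/(2\pi S)$.

The kagome lattice sits exactly at the threshold, where the first term alone would give $h=0$, a frozen spin. At small $h$ each loop costs a factor $h/S$. At fixed $h/S$ the series is even in $h$, since reversing time reverses the Berry phase. Hence
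\begin{equation}
\label{smallh}
3c=2-2h^2+\frac{2h}{\pi S}+O\Big(h^4,\frac{h^3}{S},\frac{h^2}{S^2}\Big),\qquad
\eta=\frac{2h}{\pi S}\Big[1+O\Big(h^2,\frac hS\Big)\Big].
\end{equation}
The Berry phase lowers $c$ and fluctuations raise it. They balance at $h=1/\pi S$, where the neglected terms are smaller by $S^{-2}$. This gives the second formula of (\ref{main}). More generally, for $3w-1=O(S^{-2})$,
\begin{equation}
\eta=\frac{1+\sqrt{1+2\pi^2S^2(3w-1)}}{\pi^2S^2},
\end{equation}
which joins the two formulas. The solution ends at $w_c=\frac13-1/(6\pi^2S^2)$. Quantum fluctuations thus move the Maxwell threshold and leave the kagome lattice on the liquid side. On that lattice the integral term in (\ref{sumsite}) is $O[(b/J)\ln(J/b)]$, with $b\sim|\nu|$ at the onset of scaling. It is negligible against $S^{-2}$ when $|\nu|\ll J/(S^2\ln S)$.

The term $2h/\pi S$ can be checked independently. For an $n$-component unit vector without Berry phase, both this term and $\eta$ scale with the number $n-1$ of transverse components, so $nc=n-1+\eta$. The $1/n$ expansion of the same model has self-energy $(2/n)\chi(\tau)\Pi^{-1}(\tau)$, where $\Pi^{-1}$ is the convolution inverse of $\chi(\tau)^2$. By (\ref{bose}) it gives $nc=n-2\varphi(2\eta)/\varphi(\eta)=n-1+\eta+O(\eta^2)$, in agreement.

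Both lattices select $h<1$, the branch of (\ref{curve}) that is unstable when the bath is held fixed. We must therefore examine stability when the bath is self-consistent. Multiply $k_\nu$ by $1+\zeta|\nu|^y$, with $\zeta$ small. The perturbation is allowed only if it leaves $c$ unchanged. For $w>1/3$ it changes $3c$ by $4h^2\zeta|\nu|^y/(1+h^2)^2$ at leading order, so none is allowed: the sum rule pins the running coupling at every frequency.

For the kagome lattice we need (\ref{oneloop}) for a general kernel. Dropping the Berry phase inside the loops and symmetrizing under $\omega\to-\omega-\nu$ gives the convergent expression
\begin{equation}
\label{general}
3c(\nu)=2-\frac{2\nu^2}{k_\nu^2}+\frac1S\int\frac{d\omega}{2\pi}\,
\frac{k_\nu^2-(k_{\omega+\nu}-k_\omega)^2}{k_\nu\,k_\omega\,k_{\omega+\nu}} .
\end{equation}
This disposes of the root $h=0$. A flow towards it has $k_\nu\propto|\nu|^s$ with $0<s<1$. The integrand is then positive, and the last term dominates the second as $\nu\to0$. So $3c$ would approach 2 from above, whereas (\ref{sumsite}) requires $3c<2$.

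Now vary (\ref{general}) about $k_\nu=|\nu|/h$, in units of $\eta\,\zeta|\nu|^y$. The second term contributes 2, because $\eta=2h^2$. The interval $-\nu<\omega<0$ and its complement contribute, respectively,
\begin{align*}
-1+\frac12\int_0^1\frac{1-t^{1+y}-(1-t)^{1+y}}{t(1-t)}\,dt&=H_y-1,\\
\int_0^\infty\frac{1+t^{1+y}-(1+t)^{1+y}}{t(1+t)}\,dt&=H_y-\pi\tan\frac{\pi y}{2}.
\end{align*}
Here $H_y=\psi(1+y)-\psi(1)$, $\psi$ is the digamma function, and the integrals converge for $|{\rm Re}\,y|<1$. The allowed exponents are the zeros of
\begin{equation}
\Phi(y)=1+2H_y-\pi\tan\frac{\pi y}{2}
=1+\psi\big(1+\tfrac y2\big)-\psi(1)+\psi\big(\tfrac{1-y}{2}\big)-\psi\big(\tfrac12\big).
\end{equation}
The second form shows that $\Phi$ is concave on the real axis, with $\Phi(-1)=\Phi(0)=1$, and that ${\rm Re}\,\Phi(y)\ge\Phi({\rm Re}\,y)$. There is a real zero at $y_1\simeq0.35$, and hence none with $-1<{\rm Re}\,y<y_1$. The kagome solution is attractive at low frequency, with corrections of relative order $|\nu|^{0.35}$.

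If the impurity fixed points are conformally invariant, as is generally accepted \cite{cuomo}, the substitution that led to (\ref{scaling}) applies again and gives the same scaling function. In real time the correlation then decays as $e^{-t/t_0}$, with $1/t_0=\pi\eta T$. For $w>1/3$,
\begin{equation}
\label{rate}
\frac1{t_0}=\sqrt{3(1-w)(3w-1)}\;\frac TS .
\end{equation}
This rate also follows from a purely classical argument. A classical spin with the Ohmic kernel $\tD(\omega)=\tD(0)-i\omega/Sh$ obeys the stochastic Gilbert equation with damping constant $1/h$. Its autocorrelation is exponential, with $1/t_0=2Th/[S(1+h^2)]$ \cite{brown}. Then $1/\chi(\omega)=(3T/S^2)(1-i\omega t_0)$, so the kernel $(1-w)/\chi$ is again Ohmic. Equating the two coefficients of $\omega$ gives $3(1-w)=2/(1+h^2)$ once more, and with it (\ref{rate}). The linear relaxation rate of the classical pyrochlore \cite{mc} and the quantum power law thus have one origin in DMFT. The predicted pyrochlore rate is $\sqrt3\,T/2S$.

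Small spins can be reached when the constraints are few. At weak coupling the impurity has a stable fixed point for every $S$ \cite{weak}. Take $K(\tau)=\kappa/\tau^2$ and use $\sum_jS^jS^iS^j=[S(S+1)-1]S^i$. First-order perturbation theory gives $\chi(\tau)=\frac13S(S+1)(1-2\kappa\ln\Lambda\tau)$. At the fixed point, therefore, $\eta=2\kappa$ and $\tau^2K\chi=\eta S(S+1)/6$. Equation (\ref{bose}), with $\varphi\simeq1/\pi^2\eta$ and $c=1-w$, now yields
\begin{equation}
\label{weak}
\eta\simeq\frac1\pi\sqrt{\frac{6(1-w)}{S(S+1)}}\qquad(w\to1,\ \text{any }S).
\end{equation}
This agrees with (\ref{main}) where both apply, and is a controlled result for $S=1/2$.

Neither expansion is controlled for $S=1/2$ on the kagome or pyrochlore lattice, but there is an argument that rests on published numerics. Weber and Vojta \cite{wv} found that the spin-1/2 fixed points form one curve. It runs from the free spin, through a maximum $\eta=0.346$, to the frozen spin. At the first end $c\to0$. At the other end $h\to0$, so (\ref{smallh}) holds at fixed $S$ and gives $3c=2+\eta+O(\eta^2)>2$. If $c$ is continuous along the curve, it takes every value in $(0,2/3]$ at some point with $\eta>0$. Both lattices then have a scale-invariant spin-1/2 solution, with $0.654\le\alpha<1$.

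The single-site equations are also the exact saddle point of a microscopic model. Take $N\to\infty$ spins with
\[
H=\frac J2\sum_{j=1}^{(1-w)N}\Big(\sum_{i=1}^N\xi_{ji}\vS_i\Big)^2,
\]
where the $\xi_{ji}$ are independent Gaussian variables of variance $1/N$. Averaging over them gives the action $\frac12(1-w)N\,{\rm Tr}\ln(1+J\chi)$. Its replica-diagonal saddle point has $\tD=(1-w)J/(1+J\chi)$, so $c\to1-w$ and all our SU(2) exponents apply. A small static overlap $\delta\chi$ between replicas induces $\delta\tD=-(1-w)J^2\delta\chi/(1+J\chi)^2$, which in turn induces an overlap $-\chi^2\delta\tD$. The gain around this loop is less than $1-w$ at every temperature, so there is no continuous spin-glass instability. With independent Gaussian exchange couplings the gain is $J^2\chi^2$, which is why that model freezes \cite{glass}.

In summary, the critical liquid proposed by GSF has a counterpart for SU(2) spins, and its exponent follows from counting constraints. Our results are asymptotic and perturbative solutions of the DMFT equations, not theorems about finite-dimensional lattices. We have imposed spin-rotation symmetry and have not compared free energies with other states. In particular, zero-point motion at large $S$ favours collinear or coplanar order \cite{obd}, which can pre-empt the symmetric solution for $T\lesssim JS$. The pyrochlore rate (\ref{rate}) also covers the range $JS\ll T\ll JS^2$, where this does not occur. The spin-1/2 plaquette beyond the Hartree approximation remains unsolved, although (\ref{sumrule}) applies to it. For the single-site problem at $S=1/2$ no self-consistent iteration is needed: measuring $\tau^2K\chi$ at the fixed points of Ref.~\cite{wv} would give $\eta(w)$ for all flat-band lattices through (\ref{bose}).

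\end{document}
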